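\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Law}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\JS}{\operatorname{JS}}

\title{\textbf{Log-optimal two-sample testing in polynomial time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We convert an arbitrary bounded two-sample statistic, in polynomial time, into a classifier whose bets earn evidence at the same rate. The conversion only evaluates the statistic and never computes its null distribution. If the statistic takes $n$ observations, then training on $(r+1)n$ observations recovers a fraction $1-2/r$ of the growth rate of its exact randomization e-value, up to a small simulation error. This holds for every pair of laws on every standard Borel space. Consequently, any test that has power one half with $n$ observations at a small level $\alpha$ can be matched, without knowing its critical value, using $O(n)$ observations and $O(n^4)$ evaluations. Monte Carlo calibration needs about $1/\alpha$ evaluations, and we show that escaping this cost can require twice as many observations. The bets are valid whether or not the original test is. We use this to construct a single polynomial-time test supermartingale that competes with every test in a given polynomial time class: it attains the same growth rate and, at small levels, the same sample size up to a universal constant.
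\end{abstract}

\section{Introduction}
One way to test whether two streams share a law is to bet on which stream produced each observation. Ramdas \cite{ramdas} showed that a single strategy of this kind attains the largest possible growth rate, $2\JS(P,Q)$ per pair, for all laws $P,Q$ on a standard Borel space. Here $\JS$ denotes Jensen--Shannon divergence.

In high dimension this rate may be out of reach. Let $P$ be uniform on $\{0,1\}^d$, and let $Q$ be the output law of a pseudorandom generator with $d/2$ seed bits. Then $\JS(P,Q)$ is nearly maximal, yet the power of every polynomial-time test exceeds its level by a negligible amount. Such generators exist if one-way functions do \cite{hill}. A feasible procedure should therefore be compared with other feasible procedures, and at their sample sizes. This raises two questions. Does a classifier lose anything against an efficient test that processes the whole sample jointly? Can one efficient procedure compete with all such tests at once?

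We answer both through one reduction. Take any bounded statistic $\ell$ of $n$ observations with fair source labels. Its exact randomization e-value is $e^\ell$ divided by the average of $e^\ell$ over all $2^n$ labelings. Let $\Gamma$ be the expected logarithm of this e-value. With polynomially many evaluations of $\ell$, we construct classifier bets whose wealth satisfies
\begin{equation}\label{eq:intro}
\E\log W_t\ \ge\ \Bigl(\frac tn-3\Bigr)\Gamma-(2\Gamma+1)\log\frac tn,
\qquad t\ge3n,
\end{equation}
whenever $\Gamma\ge0$. Repeating the exact e-value on disjoint batches would earn $(t/n)\Gamma$. The shortfall involves no dimension, smoothness, or other complexity parameter.

\paragraph{The computational obstacle.}
If computation were free, the reduction would be routine. The law on labelings proportional to $e^\ell$ factors into $n$ conditional laws, and these are classifiers with total growth $\Gamma$. Each is a ratio of exponentially long sums, however, and simulation under the null may need about $e^\Gamma$ draws to meet one relevant labeling. Our learner completes the batch with real observations, on which the statistic is informative. It must reuse those observations $n$ times, and the main step is to show that this reuse costs only a small fraction of the growth.

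\paragraph{Calibration at small levels.}
A Monte Carlo test with $q$ draws cannot report a p-value below $1/(q+1)$. Ramdas \cite{ramdas} points out that this floor keeps simulated permutation tests from attaining their Bahadur slopes. Sequential Monte Carlo tests \cite{besag,fischer} stop early but remain subject to it. Importance sampling gives valid p-values below the floor \cite{harrison}, but its power depends on a good proposal for the statistic at hand. Theorem~\ref{thm:stop} removes the floor for every statistic with a fixed, unknown critical value, at a constant factor in sample size. Proposition~\ref{prop:lower} shows that the factor cannot be less than two.

\paragraph{A single procedure for all efficient tests.}
One cannot simply average all efficient e-values, because one cannot efficiently recognize which programs are valid. Our bets are valid for every input statistic. We can therefore run the reduction on all short programs, in the manner of Levin's universal search \cite{levin}. Theorem~\ref{thm:universal} gives the resulting finite-sample guarantees. The same process attains the Jensen--Shannon rate in the limit.

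\paragraph{Betting and classifier tests.}
Predictive two-sample tests are developed in \cite{lheritier,shekhar,podkopaev,pandeva}, with guarantees that depend on the quality of a given learner. Gerber, Han, and Polyanskiy \cite{gerber} construct minimax-optimal classifier tests for particular classes of laws. Optimal growth rates for arbitrary i.i.d. nulls are characterized in \cite{ram,ramdas-complete}, without computational constraints.

\paragraph{Distinguishers and predictors.}
Yao's hybrid argument \cite{yao} turns a distinguisher into a weak predictor. Combined with boosting, it reduces learning to refutation at a polynomial cost in sample size \cite{vadhan,kothari}. The closest results to ours are the characterization of pseudoentropy by logarithmic loss due to Vadhan and Zheng \cite{vadhanzheng}, and the characterization of efficiently distinguishable product laws due to Marcussen, Putterman, and Vadhan \cite{marcussen}. The qualitative principle that efficient predictors capture what efficient tests can detect belongs to this line of work. Our contribution is a reduction that preserves the growth rate, the order of the sample size, and polynomial running time together, even when the evidence is exponentially large. To our knowledge no earlier reduction does so. As a byproduct, Corollary~\ref{cor:oracle} makes the sample size for learning from a yes-or-no consistency oracle linear in the VC dimension; the bound of Daskalakis and Golowich \cite{daskalakis} is cubic.

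\paragraph{Antecedents of the method.}
Besides the hybrid argument, we use random completion of a partial sample, as in online learning \cite{rakhlin}, and the mutual-information bound on overfitting of \cite{russo,xu}. The new element is a schedule for discarding training data under which the overfitting term cancels exactly.

\section{Model, validity, and the benchmark}\label{sec:model}
Let $\X$ be a standard Borel space and $\U$ a set of $k\ge2$ labels. An observation is $\xi=(Z,U)\in\X\times\U$. We are given a probability kernel $\pi(u\mid z)\ge\pi_*>0$. The null states that $U_t$ has law $\pi(\cdot\mid Z_t)$ given $Z_t$ and the past. Under an alternative, the observations are i.i.d. with an arbitrary law $A$. Let $A_0$ be the null law obtained from $A$ by keeping $Z$ and redrawing the label from $\pi$. Put
\[
\theta=1+\log(1/\pi_*).
\]

In two-sample testing, a coin $U$ selects the stream, and $Z$ has law $P$ if $U=0$ and law $Q$ if $U=1$. A fair coin gives $\KL(A\|A_0)=\JS(P,Q)$ and $\theta<2$. A biased coin gives unequal allocation. The model also includes $k$-sample testing and conditional randomization tests with finitely many treatments \cite{candes}.

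\begin{definition}
A \emph{bet} is a measurable $f:\X\times\U\to(0,\infty)$ such that $\sum_u\pi(u\mid z)f(z,u)\le1$ for every $z$. Its \emph{growth rate} is $V(f)=\int\log f\,dA$.
\end{definition}

A classifier $\eta(u\mid z)$ gives the bet $\eta/\pi$, and every bet is dominated by one of this form. If each $f_t$ is chosen from the past and independent randomness, then $W_t=\prod_{s\le t}f_s(\xi_s)$ is a test supermartingale under the null. So is any fixed mixture of such products. By Ville's inequality, rejecting at $\tau_\alpha=\inf\{t:W_t\ge1/\alpha\}$ has level $\alpha$.

We repeatedly use the Donsker--Varadhan inequality: for probability laws $\mu,\nu$ and bounded measurable $g$,
\begin{equation}\label{eq:DV}
\E_\mu g\le\KL(\mu\|\nu)+\log\E_\nu e^g.
\end{equation}

Let $\ell:(\X\times\U)^n\to[0,L]$ be measurable. It need not be symmetric. Define
\begin{equation}\label{eq:Gamma}
\Lambda(z)=\log\sum_{u\in\U^n}e^{\ell(z,u)}\prod_{i=1}^n\pi(u_i\mid z_i),
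\qquad
\Gamma=\E_{A^n}[\ell-\Lambda].
\end{equation}
Thus $e^{\ell-\Lambda}$ is the exact randomization e-value, and $\Gamma$ is its expected logarithm. Jensen's inequality gives
\begin{equation}\label{eq:Gamma-lower}
\Gamma\ge\E_{A^n}\ell-\log\E_{A_0^n}e^\ell.
\end{equation}
In particular, $\Gamma$ is at least the expected logarithm of any e-variable proportional to $e^\ell$, even one that is valid only under $A_0$.

\begin{remark}[Paired streams]
Our results transfer to the paired model of \cite{ramdas}. Train on one member of each pair, chosen by a fair coin, and stake $f(X,0)f(Y,1)$ on the next pair. Under a common law the two factors are independent and their means sum to at most two, so the product has mean at most one. Its expected logarithm under $(P,Q)$ is $2V(f)$.

Competitors with fixed group sizes are also covered. Suppose an e-variable uses $a$ observations from each stream and has expected logarithm $G\ge0$. Among $n$ fair labels, the smaller count has mean at least $(n-\sqrt n)/2$. Multiplying the e-variable over disjoint groups therefore gives expected logarithm at least $\{(n-\sqrt n)/(2a)-1\}G$.
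\end{remark}

\begin{remark}[Computation]
A \emph{call} is one evaluation of the statistic. We count arithmetic operations, exponentials, logarithms, and random draws at unit cost. Rounding a bet downward preserves validity.
\end{remark}

\section{Learning a bet from an arbitrary statistic}\label{sec:learner}
\subsection{Sequential relabeling}
Fix an integer $r\ge1$ and an accuracy $\delta>0$, and put
\[
m=\Bigl\lceil\frac{kn^2L^2}{4\delta^2}\Bigr\rceil,
\qquad
c_r=\Bigl(1-\frac1r\Bigr)\pi_*^{1/r}\ \ge\ 1-\frac\theta r.
\]
Algorithm~\ref{alg} builds an artificially labeled batch one point at a time. It scores a candidate label by the average value of $\ell$ when the rest of the batch is filled from a pool of real observations. At every step it also discards $r$ entries of the pool.

\begin{algorithm}[ht]
\caption{Sequential relabeling}\label{alg}
\begin{algorithmic}[1]
\Require Access to $\ell$; a list $D_0$ of $(r+1)n$ observations
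\State $S_0\gets$ the empty list
\For{$i=1,\ldots,n$}
\State Split $D_{i-1}$ into its first entry $\xi_i=(Z_i,U_i)$, the next $r$ entries $B_i$, and the rest $D_i$
\State Draw $m$ independent uniform $(n-i)$-tuples of distinct positions in $D_i$
\State Let $C_{i1},\ldots,C_{im}$ be the corresponding lists of observations, and define
\[
g_i(\xi)=\frac1m\sum_{j=1}^m\ell(S_{i-1},\xi,C_{ij}),
\qquad
b_i(z,u)=\frac{e^{g_i(z,u)}}{\sum_{u'}\pi(u'\mid z)e^{g_i(z,u')}}
\]
\State Draw $\widetilde U_i$ with probabilities $\pi(u\mid Z_i)\,b_i(Z_i,u)$
\State Append $\widetilde\xi_i=(Z_i,\widetilde U_i)$ to $S_{i-1}$ to obtain $S_i$
\EndFor
\State \Return the functions $f_i=\exp\{c_r\,r\,(b_i^{1/r}-1)\}$, $i=1,\ldots,n$
\end{algorithmic}
\end{algorithm}

Training makes $knm$ calls, as does evaluating all of $f_1,\ldots,f_n$ at one new observation.

To obtain a bound in probability, we also analyze a stopped run. Fix $\beta\in[0,\infty]$, and set
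\[
\chi_0=1,\qquad \chi_i=\chi_{i-1}\one\{V(f_i)<\beta\}.
\]
The stopped run draws $\widetilde U_i$ using $b_i^{\chi_i}$ in place of $b_i$. It is only a device for the proof, and $\beta=\infty$ recovers the algorithm. Put $h_\beta=0$ if $\beta=\infty$, and $h_\beta=\log(n+1)$ otherwise.

Throughout this section $D_0\sim A^{(r+1)n}$. Write $H_i=(S_i,\chi_1,\ldots,\chi_i)$, and let $\omega_i$ denote the positions drawn at step $i$. Then $\omega_i$ is independent of $(H_{i-1},D_{i-1})$, and both $b_i$ and $\chi_i$ are determined by $(H_{i-1},D_i,\omega_i)$. Define
\[
\kappa_i=\E[\chi_i\log b_i(\widetilde\xi_i)],
\qquad
\kappa=\sum_{i=1}^n\kappa_i,
\qquad
I_i=I(\xi_i;H_{i-1},D_i),
\]
where $I$ denotes mutual information. The quantity $\kappa_i$ is the expected relative entropy of the law of $\widetilde U_i$ with respect to $\pi(\cdot\mid Z_i)$. The quantity $I_i$ measures what the earlier steps have revealed about $\xi_i$.

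\subsection{Growth on the training points}
\begin{lemma}[Exchangeability of the pool]\label{lem:exch}
For each $i$, the law of $(H_i,D_i)$ is unchanged by permuting the entries of $D_i$.
\end{lemma}
\begin{proof}
This holds for $i=0$. If it holds for $i-1$, then the law of $(H_{i-1},\xi_i,D_i)$ is invariant under permutations of $D_i$. Because the positions $\omega_i$ are uniform, the conditional law of $H_i$ given these variables is a symmetric function of $D_i$. This proves the claim for $i$.
\end{proof}

\begin{lemma}[Telescoping bound]\label{lem:telescope}
\[
\sum_{i=1}^n\E[\chi_i\log b_i(\xi_i)]
\ \ge\ \kappa+\E_{A^n}\ell-\E\ell(S_n)-\delta-L\,\PP(\chi_n=0).
\]
\end{lemma}
\begin{proof}
Let $\bar g_i(\xi)$ be the average of $\ell(S_{i-1},\xi,C)$ over all ordered $(n-i)$-tuples $C$ drawn without replacement from $D_i$. It is the mean of $g_i(\xi)$ over $\omega_i$. Put
\[
\mu_0=\E_{A^n}\ell,\qquad \mu_i=\E[\chi_i\bar g_i(\widetilde\xi_i)]\quad(i\ge1).
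\]
Thus $\mu_{i-1}$ is the average of $\E[\chi_{i-1}\ell(S_{i-1},C)]$ over all ordered $(n-i+1)$-tuples $C$ from $D_{i-1}$. By Lemma~\ref{lem:exch}, these expectations are all equal. Averaging only over the tuples that begin with $\xi_i$ and continue in $D_i$ gives $\E[\chi_{i-1}g_i(\xi_i)]=\mu_{i-1}$. Since $g_i\le L$,
\begin{equation}\label{eq:real}
\E[\chi_ig_i(\xi_i)]\ge\mu_{i-1}-L\,\E[\chi_{i-1}-\chi_i].
\end{equation}

Given $(H_{i-1},D_{i-1})$, each $g_i(Z_i,u)$ has variance at most $L^2/(4m)$. Hence
\[
\E\max_u|g_i(Z_i,u)-\bar g_i(Z_i,u)|\le L\sqrt{k/(4m)}\le\delta/n,
\]
and therefore
\begin{equation}\label{eq:artificial}
\E[\chi_ig_i(\widetilde\xi_i)]\le\mu_i+\delta/n.
\end{equation}

The observations $\xi_i$ and $\widetilde\xi_i$ share the point $Z_i$, so the denominator of $b_i$ cancels in
\[
\log b_i(\xi_i)=\log b_i(\widetilde\xi_i)+g_i(\xi_i)-g_i(\widetilde\xi_i).
\]
Multiply by $\chi_i$, take expectations, apply \eqref{eq:real} and \eqref{eq:artificial}, and sum over $i$. Finally, $\mu_n=\E[\chi_n\ell(S_n)]\le\E\ell(S_n)$.
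\end{proof}

\subsection{The information budget}
The entropy $\kappa$ spent on artificial labels pays for two things: the departure of $S_n$ from the null, and the information revealed about the pool. Each step discards $r$ entries that are exchangeable with $\xi_i$, so information about $\xi_i$ is paid for $r$ times.

\begin{lemma}[Information budget]\label{lem:budget}
\[
\KL\bigl(\Law(S_n)\,\|\,A_0^n\bigr)+r\sum_{i=1}^nI_i\ \le\ \kappa+h_\beta.
\]
\end{lemma}
\begin{proof}
If $\beta<\infty$, let $\sigma$ be the uniform law on the $n+1$ nonincreasing binary sequences of length $n$. If $\beta=\infty$, let it be the point mass at $(1,\ldots,1)$. Define a reference law $\rho_i$ for $(H_i,D_i)$ with three independent parts: $S_i\sim A_0^i$, the indicators distributed as under $\sigma$, and $D_i$ i.i.d. from $A$. Put
\[
\Delta_i=\KL\bigl(\Law(H_i,D_i)\,\|\,\rho_i\bigr),
\]
so that $\Delta_0=0$. We pass from step $i-1$ to step $i$ by four operations, applied to both the actual and the reference law.

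First, discard $B_i$. Its marginal law is $A^r$, so by the chain rule the divergence decreases by exactly $I(B_i;H_{i-1},\xi_i,D_i)$. The entries $\zeta_1,\ldots,\zeta_r$ of $B_i$ are independent. Hence
\[
I(B_i;H_{i-1},\xi_i,D_i)\ge\sum_{j=1}^rI(\zeta_j;H_{i-1},D_i)=rI_i,
\]
where the equality follows from Lemma~\ref{lem:exch}.

Second, append $\omega_i$ with the same law on both sides, which leaves the divergence unchanged. Then append $\chi_i$. It is now determined under the actual law, and it is drawn from $\sigma(\cdot\mid\chi_{<i})$ under the reference law. This adds $-\E\log\sigma(\chi_i\mid\chi_{<i})$.

Third, append $\widetilde U_i$, drawn from $\pi(\cdot\mid Z_i)$ under the reference law. This adds $\kappa_i$.

Fourth, discard $U_i$ and $\omega_i$, which cannot increase the divergence. The reference law is now $\rho_i$. We conclude that
\[
\Delta_i+rI_i\le\Delta_{i-1}+\kappa_i-\E\log\sigma(\chi_i\mid\chi_{<i}).
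\]
All terms are finite by induction, and the last terms sum to $h_\beta$. Sum over $i$, and note that $\Delta_n\ge\KL(\Law(S_n)\|A_0^n)$.
\end{proof}

\subsection{Growth on fresh observations}
\begin{proposition}[Power-mean growth]\label{prop:power}
For every $r\ge1$,
\begin{equation}\label{eq:power}
\sum_{i=1}^n\E\Bigl[\chi_i\,r\log\int b_i^{1/r}\,dA\Bigr]
\ \ge\ \Gamma-\delta-h_\beta-L\,\PP(\chi_n=0).
\end{equation}
\end{proposition}
\begin{proof}
The points $Z_1,\ldots,Z_n$ occupy fixed positions in $D_0$, so $\E\Lambda(Z_1,\ldots,Z_n)=\E_{A^n}\Lambda$. Apply \eqref{eq:DV} to $\ell-\Lambda$, whose exponential has mean one under $A_0^n$. This gives
\[
\E\ell(S_n)\le\E_{A^n}\Lambda+\KL\bigl(\Law(S_n)\,\|\,A_0^n\bigr).
\]
Together with Lemmas~\ref{lem:telescope} and~\ref{lem:budget}, it yields
\begin{equation}\label{eq:insample}
\sum_{i=1}^n\E[\chi_i\log b_i(\xi_i)]
\ \ge\ \Gamma-\delta-h_\beta-L\,\PP(\chi_n=0)+r\sum_{i=1}^nI_i.
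\end{equation}

Now condition on $Y_i=(H_{i-1},D_i,\omega_i)$, which determines $\chi_i$ and $b_i$. Since $\xi_i\sim A$, we have $\E\KL(\Law(\xi_i\mid Y_i)\|A)=I_i$. Inequality \eqref{eq:DV}, applied conditionally to $r^{-1}\chi_i\log b_i$, gives
\[
\E[\chi_i\log b_i(\xi_i)]\le rI_i+\E\Bigl[\chi_i\,r\log\int b_i^{1/r}\,dA\Bigr].
\]
On substitution in \eqref{eq:insample}, the terms $rI_i$ cancel.
\end{proof}

\begin{theorem}[Reduction from statistics to classifiers]\label{thm:main}
Let $r\ge2$. Algorithm~\ref{alg} uses $(r+1)n$ observations, and its outputs $f_1,\ldots,f_n$ are always bets. For every law $A$ and every measurable $\ell$ with values in $[0,L]$, the bet $\bar f=n^{-1}\sum_if_i$ satisfies
\begin{equation}\label{eq:main}
\E V(\bar f)\ \ge\ c_r\,\frac{\Gamma-\delta}n,
\qquad\text{where }c_r\ge1-\frac\theta r.
\end{equation}
Moreover, for every $R\ge0$,
\begin{equation}\label{eq:main-prob}
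\PP\Bigl(\max_{i\le n}V(f_i)\ge\frac{c_rR}n\Bigr)
\ \ge\ \frac{\Gamma-R-\delta-\log(n+1)}L.
\end{equation}
\end{theorem}
\begin{proof}
Let $\phi(x)=\exp\{c_rr(x^{1/r}-1)\}$, so that $f_i=\phi(b_i)$. We have
\[
\phi''(x)=c_rx^{1/r-2}\phi(x)\bigl(c_rx^{1/r}-1+1/r\bigr)\le0,
\qquad 0<x\le1/\pi_*.
\]
The function $b_i(z,\cdot)$ takes values in this interval and has mean one under $\pi(\cdot\mid z)$. By Jensen's inequality, $f_i(z,\cdot)$ has mean at most $\phi(1)=1$. Thus $f_i$ is a bet.

Since $\log x\le x-1$,
\[
V(f_i)=c_rr\Bigl(\int b_i^{1/r}\,dA-1\Bigr)\ge c_rr\log\int b_i^{1/r}\,dA.
\]
Proposition~\ref{prop:power} therefore gives
\begin{equation}\label{eq:combined}
\sum_{i=1}^n\E[\chi_iV(f_i)]\ge c_r\bigl\{\Gamma-\delta-h_\beta-L\,\PP(\chi_n=0)\bigr\}.
\end{equation}
Taking $\beta=\infty$ and using concavity of $V$ proves \eqref{eq:main}.

Next take $\beta=c_rR/n$. Then the left side of \eqref{eq:combined} is at most $c_rR$. The stopped and unstopped runs agree up to and including the first bet with $V(f_i)\ge\beta$. Hence $\PP(\chi_n=0)$ is the probability in \eqref{eq:main-prob}, and rearranging proves that bound.
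\end{proof}

For fair binary labels, $c_2=2^{-3/2}>1/3$. Training on $3n$ observations and betting on another $3n$ thus earns expected log wealth at least $\Gamma-\delta$, whenever this is nonnegative.

\begin{corollary}[Learning from a consistency oracle]\label{cor:oracle}
Let the labels be binary. Suppose a statistic $T$ with values in $\{0,1\}$ accepts at most $N_T$ labelings of each $z\in\X^n$, and that $A^n(T=1)=1$. From $2n$ observations and polynomially many calls, one obtains a randomized classifier with expected error at most $(\log N_T+2)/n$.
\end{corollary}
\begin{proof}
Take $\pi=1/2$, $r=1$, $\delta=1$, and $\ell=(n\log2)T$. Then $\Gamma\ge n\log2-\log(1+N_T)$. If the classifier $b_i/2$ has error probability $\varepsilon_i$, then $\log\int b_i\,dA=\log\{2(1-\varepsilon_i)\}\le\log2-\varepsilon_i$. By \eqref{eq:power} with $\beta=\infty$, we have $\sum_i\E\varepsilon_i\le\log(1+N_T)+1$. Choose $i$ uniformly.
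\end{proof}

For example, $T$ may report whether a sample is realizable by a total or partial concept class of VC dimension $v\le n$. Sauer's lemma then gives $\log N_T\le v\log(en/v)$.

\section{Consequences for wealth and rejection times}\label{sec:sequential}
\begin{theorem}[Logarithmic regret against any statistic]\label{thm:growth}
There is a test supermartingale whose $t$th update makes a number of calls to $\ell$ polynomial in $(k,n,L,t)$ and which has the following property. For every $A$, every $G$ with $0\le G\le\Gamma$, and every $t\ge3n$,
\[
\E\log W_t\ \ge\ \Bigl(\frac tn-3\Bigr)G-(\theta G+1)\log\frac tn.
\]
\end{theorem}
\begin{proof}
Divide the stream into batches of size $n$, and do not bet on the first three. Before batch $j\ge4$, run Algorithm~\ref{alg} on all earlier observations with $r=j-2$ and $\delta=1/r$. Use $\bar f$ throughout batch $j$. By \eqref{eq:main}, each of its observations contributes at least $\{G-(\theta G+1)/r\}/n$ to the expected log wealth. The sum of $1/r$ over $2\le r\le\lceil t/n\rceil-2$ is at most $\log(t/n)$.
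\end{proof}

This proves \eqref{eq:intro}. The next result starts from a real-valued statistic whose critical value is unknown and may depend on $A$. It concerns levels below about $1/n$; at larger levels, Monte Carlo calibration already takes polynomial time.

\begin{theorem}[Efficient calibration at small levels]\label{thm:stop}
Let $T$ be a measurable real statistic of $n$ observations, and let $a\ge\max\{6,\log(n+1)\}$. There is a test supermartingale, constructed from $(T,n,a,\pi)$, that makes $O(k^2n^2t^2)$ calls up to time $t$ and has the following property. If some $x_*$ satisfies
\[
A_0^n(T\ge x_*)\le e^{-a},\qquad A^n(T\ge x_*)\ge\tfrac12,
\]
then, for a universal constant $K$ and every $0<\alpha<1$,
\[
\E\tau_\alpha\le Kn\Bigl\{\theta+\frac{\log(1/\alpha)}a\Bigr\}.
\]
\end{theorem}
\begin{proof}
Put $r=\lceil2\theta\rceil$, so that $c_r\ge1/2$. Divide the stream into epochs of length $N_0=n+32(r+1)n$. In each epoch, let $\hat x$ be the value of $T$ on the first $n$ observations. On the remaining observations, run Algorithm~\ref{alg} with batch size $32n$, accuracy $\delta=a$, and
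\[
\ell=a\sum_{j=1}^{32}\one\{T(\text{$j$th group of $n$ observations})\ge\hat x\},
\qquad L=32a.
\]
Each of the $32n$ bets produced in epoch $j$ receives capital $1/\{32nj(j+1)\}$ and is used on all later observations. The total wealth is a test supermartingale. Here $m=O(kn^2)$, so the bets of one epoch cost $O(k^2n^3)$ calls per observation. At most $t/n$ epochs are complete at time $t$, which gives the stated number of calls.

We have $\PP(\hat x\ge x_*)\ge1/2$. The tail probability $A^n(T\ge\hat x)$ is a p-value under $A^n$, so it is below $1/4$ with probability at most $1/4$. With probability at least $1/4$, therefore, the threshold $\hat x$ has level at most $e^{-a}$ and power at least $1/4$. On this event, \eqref{eq:Gamma-lower} gives
\[
\Gamma\ge32(a/4-\log2)\ge4a.
\]
Also $\log(32n+1)\le2a$. Inequality \eqref{eq:main-prob} with $R=a/2$ shows that, with conditional probability at least $1/64$, some bet has growth rate at least $a/(128n)$.

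Let $J$ be the first epoch that produces such a bet $f$. The epochs are independent, so $\E J\le256$. The test has rejected once the sum of the later values of $\log f$ reaches
\[
y=\log(1/\alpha)+\log\{32nJ(J+1)\}.
\]
Given the first $J$ epochs, these values are i.i.d. and lie in $[-r,\theta]$. By Wald's identity, the expected passage time is at most $(y+\theta)/V(f)$. Hence
\[
\E\tau_\alpha\le256N_0+\frac{128n}a\bigl\{\log(1/\alpha)+\log(32n)+2\log257+\theta\bigr\}.
\]
The two middle terms in braces are each at most $2a$, and $N_0=O(\theta n)$.
\end{proof}

For fair binary labels and $\alpha=e^{-a}$, truncate the test at time $6Kn$. By Markov's inequality it has power at least one half, and it makes $O(n^4)$ calls.

\section{One procedure for every efficient test}\label{sec:universal}
In this section the labels are fair and binary, and $\X=\{0,1\}^{\mathbb N}$. Every standard Borel space embeds in $\X$. Fix a programming language with read access to the bits of the observations, and nondecreasing integer budgets $s_n\ge n+1$.

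Let $\mathcal C_n$ consist of the statistics of $n$ observations computed by programs of at most $\log_2s_n$ bits. The value of such a statistic is the nonnegative binary fraction that its program prints on halting within $s_n$ steps, and is zero otherwise. Thus $|\mathcal C_n|\le2s_n$, and each $T\in\mathcal C_n$ satisfies $0\le T\le2^{s_n}$. Randomized programs are covered by adjoining random bits to each observation.

For $d$-bit data, one may supply $d$ to the programs and take $s_n=(2dn)^\gamma$. Every fixed algorithm with running time at most $(dn)^\gamma$ then belongs to $\mathcal C_n$ once $dn$ is large enough.

\begin{theorem}[Log-optimality among efficient tests]\label{thm:universal}
There is a test supermartingale $W$, depending only on the language and budgets, whose $t$th update takes time polynomial in $(t,s_t)$. The following hold for every $(P,Q)$, every $n$, and every $T\in\mathcal C_n$.
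\begin{enumerate}
\item[(i)] If $\E_{A_0^n}T\le1$ and $0\le G\le\E_{A^n}\log T-2^{-s_n}$, then for all $t\ge3n$,
\[
\E\log W_t\ \ge\ \Bigl(\frac tn-3\Bigr)G-(2G+1)\log\frac tn-6\log s_n.
\]
\item[(ii)] Suppose $\log(1/\alpha)\ge7+\log s_n$, and some $x_*$ satisfies $A_0^n(T\ge x_*)\le\alpha$ and $A^n(T\ge x_*)\ge1/2$. Then $\E\tau_\alpha\le9Kn$, with $K$ as in Theorem~\ref{thm:stop}.
\item[(iii)] If $s_n\ge n^{\gamma_0}$ for all $n$, where $\gamma_0$ depends only on the language, then $t^{-1}\E\log W_t\to\JS(P,Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $n$ and $T\in\mathcal C_n$, run the process of Theorem~\ref{thm:growth} with $\ell=\log(1+2^{s_n}T)$ and $L=2s_n$. Also run the process of Theorem~\ref{thm:stop} for every admissible integer $a\le s_n$. Give each process capital $s_n^{-6}$. The total is at most $\sum_n4s_n^{-4}<1$, and we keep the remainder in cash. Every component is valid, whatever $T$ is. Components with $n>t$ have not yet bet at time $t$, which gives the running time.

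For (i), inequality \eqref{eq:Gamma-lower} gives
\[
\Gamma\ge\E_{A^n}\log(2^{s_n}T)-\log(1+2^{s_n})\ge G.
\]
Apply Theorem~\ref{thm:growth}.

For (ii), take $a=\lfloor\log(1/\alpha)\rfloor$. Since $dA/dA_0\le2$, the hypotheses force $\alpha\ge2^{-n-1}$, so $a\le s_n$. The mixture has rejected once the corresponding component reaches $s_n^6/\alpha$, and $\log(s_n^6/\alpha)\le7a$. Apply Theorem~\ref{thm:stop}.

For (iii), recall that the Jensen--Shannon divergences along increasing finite generating partitions converge to $\JS(P,Q)$ \cite[Lemma 4.2]{ramdas}. For each $\varepsilon>0$, there is consequently a bet $f$ that reads finitely many bits, takes dyadic values, and has $V(f)\ge\max\{0,\JS(P,Q)-\varepsilon\}$. A fixed program computes $\prod_{i\le n}f(\xi_i)$ in time polynomial in $n$, with degree independent of $f$. This product belongs to $\mathcal C_n$ for large $n$. Part (i) and the cash component give $\liminf_tt^{-1}\E\log W_t\ge V(f)$. The matching upper bound is $\E\log W_t\le t\KL(A\|A_0)$, which follows from \eqref{eq:DV}.
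\end{proof}

\section{A constant factor in sample size is necessary}\label{sec:lower}
Consider a randomized procedure that receives $N\ge n$ observations with fair binary labels and makes at most $q\ge1$ calls to a statistic $T$ of $n$ observations. Call its output $W\ge0$ a \emph{black-box e-variable} if $\E W\le1$ under every null law, for every $T$. Our constructions have this property. The following bound uses a hidden random set, as in the oracle limitations on compression in \cite{goldberg}.

\begin{proposition}\label{prop:lower}
There is a finite family of pairs $(T,A)$, each with $A_0^n(T=1)\le2^{-n}$ and $A^n(T=1)\ge1-1/(3n)$, such that every black-box e-variable satisfies
\[
\E\log W\le(N-n)\log2+\log(12nq),
\qquad
\PP(W\ge1/\alpha)\le\frac1n+3nq\,2^{N-n}\alpha
\]
on average over the family.
\end{proposition}
\begin{proof}
Put $\varepsilon=1/(3n)$, $\nu=3nN^2$, and $\X=\{1,\ldots,\nu\}\times\{0,1\}$. For $\sigma\in\{0,1\}^\nu$, let $A_\sigma$ draw a uniform point $(j,b)$ and label it $b\oplus\sigma_j$. Let $T_\sigma$ equal one when its $n$ points have distinct first coordinates and all labels follow this rule, and zero otherwise. The level and power are as stated. The null law $A_0$ is the same for every $\sigma$.

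Draw $M=\lceil\varepsilon2^n/q\rceil$ independent uniform vectors $\sigma^1,\ldots,\sigma^M$. Choose $\sigma$ uniformly among them, and draw the data from $A_\sigma$. Run the procedure twice with the same data and randomness: on $T_\sigma$ with output $W$, and on $T'=\max_jT_{\sigma^j}$ with output $W'$.

The calls of the first run are independent of the other $M-1$ vectors. The runs therefore differ with probability at most $q(M-1)2^{-n}\le\varepsilon$. The data repeat a first coordinate with probability at most $\varepsilon$. If they do not, another of the vectors fits all their labels with probability at most $(M-1)2^{-N}\le\varepsilon$. Let $F$ be the event that the runs agree and exactly one vector fits. Then $\PP(F^c)\le1/n$.

Given $\sigma^1,\ldots,\sigma^M$, the density of the data with respect to $A_0^N$ is $2^N/M$ times the number of vectors that fit. Validity for $T'$ thus gives $\E[W\one_F]\le2^N/M$. Markov's inequality proves the second assertion.

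Validity for $T_\sigma$ gives $\E W\le2^N$. Hence $2^{-N}W(M\one_F+\one_{F^c})$ has mean at most two. By Jensen's inequality and $M\le2^n$,
\[
\E\log W\le(N+1)\log2-\PP(F)\log M\le(N+2)\log2-\log M.
\]
Substituting $M\ge2^n/(3nq)$ proves the first assertion.
\end{proof}

At level $\alpha=2^{-n}$ with $n\ge4$, power one half therefore requires $N\ge2n-\log_2(12nq)$. A procedure that keeps the original sample size needs at least $1/(12n\alpha)$ calls, and a polynomial-time procedure needs $(2-o(1))n$ observations.

\section{Discussion}
Betting with a classifier costs only a constant factor in sample size, and nothing in limiting growth rate, relative to any efficiently computable test at a small level. This remains true when the classifier itself must be learned efficiently, and one procedure achieves it against a whole time class. In the other direction, an efficient learner yields an efficient test, so the best rates for efficient testing and efficient prediction coincide.

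The results have limits. The constants and polynomial degrees are large, and we do not claim that Algorithm~\ref{alg} is practical as stated. The universal procedure runs in a larger polynomial time than its competitors. The proofs use i.i.d. alternatives and finitely many labels. We do not know whether the logarithmic term in \eqref{eq:intro} is necessary.

Finally, Theorem~\ref{thm:stop} assumes a fixed critical value, whereas an exact permutation test lets it vary with the pooled sample. Appendix~\ref{app:perm} attains the evidence rate of such a test after polynomially many observations. Whether $O(n)$ observations suffice there is open.

\appendix
\section{Exact permutation p-values}\label{app:perm}
Let the labels be fair and binary, and let $T$ be a measurable real statistic. Write $p(z,u)$ for the fraction of labelings $u'$ with the same sum $|u|$ that satisfy $T(z,u')\ge T(z,u)$. The next proof combines importance sampling with the conditional-gradient iteration of Frank and Wolfe \cite{frank}.

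\begin{proposition}
From $n^4$ observations one can learn in polynomial time a bet $f$, computable in polynomial time, such that for every $A$,
\[
n\,\E V(f)\ge\E_{A^n}\log(1/p)-\log n-5.
\]
\end{proposition}
\begin{proof}
Let $\psi(x)=\log\{(1+e^x)/2\}$. For a score $\varphi:\X\to[-n,n]$, define
\[
f_\varphi(z,u)=\exp\{u\varphi(z)-\psi(\varphi(z))\},\qquad dA_\varphi=f_\varphi\,dA_0.
\]
Given a batch $(z,u)$, let $q$ be the conditional law of the labels under $A_\varphi^n$, given $z$ and the sum $|u|$. It can be evaluated and sampled in $O(n^2)$ operations by the recursion for elementary symmetric polynomials \cite{chen}. Put $\lambda=\log\{\binom n{|u|}q\}$. Draw $u^1,\ldots,u^n$ independently from $q$, and set
\[
\hat p=\frac1n\sum_{j=1}^ne^{-\lambda(u^j)}\one\{T(z,u^j)\ge T(z,u)\}.
\]
Let $\hat\ell$ be $-\log\hat p$ clipped to $[0,n]$. The estimate $\hat p$ has mean $p\ge2^{-n}$, and $\hat\ell\ge-\log(\hat p+e^{-n})$. Jensen's inequality gives
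\begin{equation}\label{eq:perm-real}
\E_{A^n}\hat\ell\ge\E_{A^n}\log(1/p)-\log2.
\end{equation}

Under $A_\varphi^n$, the labelings $u,u^1,\ldots,u^n$ are conditionally i.i.d. We may therefore average over which of them plays the role of $u$. Order them by decreasing $T$. The first contributes at most $n$. Each other one contributes at most $(\lambda(u')+\log n)_+$, where $u'$ is its predecessor. We have $x_+\le x+e^{-x}$ and $\E_qe^{-\lambda}=1$, and the chain rule gives $\E\lambda\le n\KL(A_\varphi\|A_0)$. Hence
\begin{equation}\label{eq:perm-model}
\E_{A_\varphi^n}\hat\ell\le n\KL(A_\varphi\|A_0)+\log n+2.
\end{equation}

Take a fresh batch and a uniform position $i$. Redraw the labels before position $i$ from $A_\varphi$, given their points. Let $g(z)$ be the difference between the values of $\hat\ell$ with $(z,1)$ and with $(z,0)$ in position $i$, using stored random draws. Then $|g|\le n$. Since $A$ and $A_\varphi$ have the same marginal on $\X$, telescoping over $i$ gives
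\[
\E\int u\,g(z)\,d(A-A_\varphi)=\frac1n\bigl(\E_{A^n}\hat\ell-\E_{A_\varphi^n}\hat\ell\bigr).
\]
Also $V(f_\varphi)=\KL(A_\varphi\|A_0)+\int u\varphi(z)\,d(A-A_\varphi)$. Define $\rho$ by $n\rho=\E_{A^n}\log(1/p)-\log(2n)-2$. By \eqref{eq:perm-real} and \eqref{eq:perm-model},
\[
\E\int u\,(g-\varphi)(z)\,d(A-A_\varphi)\ge\rho-V(f_\varphi).
\]
The integral is the derivative of $V(f_\varphi)$ in the direction $g-\varphi$.

Start from $\varphi_0=0$, and set $\varphi_{j+1}=(1-\eta_j)\varphi_j+\eta_jg_j$, where $\eta_j=2/(j+2)$ and $g_j$ is constructed from $\varphi_j$ as above. Since $\psi''\le1/4$, the gaps $d_j=\rho-\E V(f_{\varphi_j})$ satisfy
\[
d_{j+1}\le(1-\eta_j)d_j+\eta_j^2n^2/2.
\]
Induction gives $d_j\le2n^2/(j+2)$ for $j\ge1$. Take $j=n^3$. To evaluate the final score at a new point, compute $\varphi_1,\varphi_2,\ldots$ there in order, using the stored scores of the training points.
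\end{proof}

\end{document}
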